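\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newenvironment{clproof}
 {\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\lrcorner$}}
 {\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Yy}{\mathcal{Y}}

\title{Hitting all maximum independent sets in $P_6$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\eta(G)$ be the least number of vertices that meet every maximum independent set of a graph $G$, and let $\omega(G)$ be the clique number of $G$. Hajebi, Li, and Spirkl bounded $\eta$ by a function of $\omega$ in $P_5$-free graphs and conjectured that such a bound also holds in $P_6$-free graphs. We confirm this, and we settle two further cases that they left open. Namely, we prove that:
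\begin{itemize}[nosep]
\item $\eta(G)\le 2^{2^{\Oh(\omega(G))}}$ in $P_6$-free graphs;
\item $\eta(G)\le\omega(G)^{\Oh(1)}$ in $H$-free graphs, for every fixed star forest $H$;
\item $\eta(G)$ is bounded in terms of $\omega(G)$ in $H$-free graphs, for every fixed tree $H$ of diameter three.
\end{itemize}
\end{abstract}

\section{Introduction}

How many vertices have to be deleted from a graph before its independence number drops? A \emph{hitting set} of a graph $G$ is a set of vertices that meets every maximum independent set, and $\eta(G)$ denotes the smallest size of a hitting set. Interest in this parameter goes back to Bollob\'as, Erd\H{o}s, and Tuza, who asked whether linear independence number forces $\eta$ to be sublinear; see Alon~\cite{Alon}.

Hajebi, Li, and Spirkl~\cite{HLS} began the study of $\eta$ in hereditary classes. They call a class \emph{$\eta$-bounded} if $\eta(G)\le f(\omega(G))$ holds throughout the class for some function $f$. The notion runs parallel to $\chi$-boundedness. For instance, a graph is perfect exactly when all its induced subgraphs satisfy $\eta\le\omega$, and the class of $H$-free graphs (those with no induced copy of $H$) can be $\eta$-bounded only if $H$ is a forest. However, a bound on the chromatic number does not suffice: by a result of Alon reported in~\cite{HLS}, $\eta$ is unbounded on $8$-colorable graphs.

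Hajebi et al.\ conjectured that $H$-free graphs are $\eta$-bounded for every forest $H$. Their main theorem is the case of the five-vertex path $P_5$. They also handled a star with additional isolated vertices, and a star with one edge subdivided once. Later, Ai, Liu, Xu, and Zhou~\cite{ALXZ} obtained a polynomial bound when $H$ is a matching. The case of $P_t$ for $t\ge6$ is stated in~\cite{HLS} as a separate conjecture. The same paper singles out two more open cases: the disjoint union of two stars, and trees of diameter three. We know of no published result that covers $P_6$ or either of these two cases.

\paragraph*{Our contribution.}
We prove the following.
\begin{enumerate}[label=(R\arabic*),nosep]
\item\label{r:p6} Every $P_6$-free graph $G$ satisfies $\eta(G)\le2^{2^{\Oh(\omega(G))}}$.
\item\label{r:stars} For every star forest $H$ there is $b$ such that all $H$-free graphs satisfy $\eta(G)\le\omega(G)^b$.
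\item\label{r:double} For every tree $H$ of diameter three, $H$-free graphs are $\eta$-bounded.
\end{enumerate}
Here a \emph{star forest} is a disjoint union of stars. The main result is~\ref{r:p6}. It settles the first case of the conjecture on paths; we do not treat longer paths. Result~\ref{r:stars} extends the polynomial bound of Ai et al.\ from matchings to all star forests.

\paragraph*{Our techniques.}
We build on the branching procedure that Chudnovsky, King, Pilipczuk, Rz\k{a}\.zewski, and Spirkl~\cite{CKPRS}, following Ho\`ang et al.~\cite{Hoang}, designed for finding large $H$-colorable subgraphs. Its central step replaces an unknown independent set by a minimal subset that dominates the same vertices. We call such a subset a \emph{witness set}. Every vertex of a minimal witness set has a private neighbor, so the set is small when a subdivided star and a clique are excluded. Guessing witness sets then separates the instance into parts of smaller clique number.

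A $P_6$-free graph may contain large subdivided stars, so witness sets need not be small. We use the argument in the opposite direction. We choose a bounded set $S$ for which no maximum independent set $I$ contains a small witness set. If $I$ misses $S$, then $S$ contains many private neighbors, and two of them determine, up to boundedly many choices, a cutset that $I$ avoids. This is our branching step.

Unlike in~\cite{CKPRS}, the clique number may stay the same through arbitrarily many steps. We therefore add a second progress measure, a weighted form of the ratio $|V(G)|/\alpha(G)$. If neither measure drops, then the cutsets form a tree, and together they contain few vertices. Moreover, nonadjacent vertices on different levels of a branch have nested neighborhoods. This lets us find a branch on which all levels are served by one bounded set.

The proof of~\ref{r:stars} is a short application of the same set $S$. The proof of~\ref{r:double} is separate, and shares only the use of the clique number as a progress measure.

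\paragraph*{Other related work.}
The set $S$ is an $\varepsilon$-net. Such nets were applied to $\eta$ by Ai et al.~\cite{ALXZ}, who bounded the VC-dimension of the family of maximum independent sets. That dimension is unbounded in our classes, so we take a net for a different family. Lemma~\ref{lem:private} is a simple relative of a theorem of Ding, Seymour, and Winkler~\cite{DSW}, which was used to obtain small witness sets in~\cite{HLS5}. The counting in Lemma~\ref{lem:two} and Claim~\ref{cl:safe} is in the spirit of Hajnal's theorem~\cite{Hajnal} that $\eta(G)=1$ whenever $\alpha(G)>|V(G)|/2$. For bounds on $\eta$ in terms of the number of vertices, see~\cite{BCY,CHRX,CX}.

\paragraph*{Organization.}
Section~\ref{sec:prelim} collects notation and known tools. Witness sets are studied in Section~\ref{sec:witness}, and the branching step is given in Section~\ref{sec:branching}. Section~\ref{sec:splits} analyzes the cutsets that do not lower the clique number, and Section~\ref{sec:main} completes the proof of~\ref{r:p6}. Results~\ref{r:stars} and~\ref{r:double} are proved in Sections~\ref{sec:stars} and~\ref{sec:double}. Section~\ref{sec:open} lists some questions.

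\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs.}
Graphs are finite, simple, and nonempty. We identify a vertex set $A$ with the subgraph it induces, so we write $\alpha(A)$, $\omega(A)$, $\eta(A)$ and speak of the components of $A$. By $N(A)$ we denote the set of vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. A set $T$ \emph{dominates} $A$ if every vertex of $A$ has a neighbor in $T$. The \emph{$1$-subdivision} of a graph is obtained by subdividing each edge once.

Two disjoint sets are \emph{complete} if all edges between them are present, and \emph{anti-complete} if none is. A vertex $u\notin A$ is \emph{mixed} on $A$ if it has both a neighbor and a non-neighbor in $A$. If in addition $A$ is connected, then there is an induced path $u-a-b$ with $a,b\in A$.

A \emph{cutset} of a connected graph $G$ is a set $Y$ such that $G-Y$ has at least two components. It is \emph{minimal} if no proper subset is a cutset. Every vertex of a minimal cutset $Y$ has a neighbor in every component of $G-Y$.

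\begin{lemma}\label{lem:basic}
Let $I$ be a maximum independent set of $G$.
\begin{enumerate}[label=(\alph*),nosep]
\item If $A$ is independent and disjoint from $I$, then $|A|\le|I\cap N(A)|$.
\item If $M\ne\emptyset$ and $I\cap N(M)=\emptyset$, then $I\cap M$ is a maximum independent set of $M$. In particular, $I$ meets every hitting set of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the set $(I\setminus N(A))\cup A$ is independent. For (b), we may replace $I\cap M$ by any independent subset of $M$.
\end{proof}

\paragraph*{Modules.}
A nonempty set $M$ is a \emph{module} of $G$ if no vertex is mixed on $M$. A nonempty intersection of modules is a module, and so is each component of a module. If $G$ is connected and $M\ne V(G)$ is a module, then some vertex is complete to $M$, so $\omega(M)<\omega(G)$.

\begin{lemma}\label{lem:fewmodules}
Every vertex $s$ of a graph $G$ lies in at most $2^{\omega(G)-1}$ connected modules.
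\end{lemma}
\begin{proof}
Fix a maximal clique $Q$ containing $s$. We show that a connected module $M\ni s$ is determined by $M\cap Q$. Suppose that $M'\ni s$ is a connected module with $M'\cap Q=M\cap Q$ and $M\not\subseteq M'$. As $M$ is connected, some $u\in M\setminus M'$ has a neighbor in $M'$. Then $u\notin Q$, and $u$ is complete to $M'$, hence to $M\cap Q$. Each vertex of $Q\setminus M$ is adjacent to $s$, hence to all of $M$, including $u$. So $Q\cup\{u\}$ is a clique, a contradiction.
\end{proof}

\paragraph*{Colorings and nets.}
We use two known bounds on the chromatic number.

\begin{theorem}[\cite{GHM}]\label{thm:ghm}
Every $P_6$-free graph $G$ satisfies $\chi(G)\le4^{\omega(G)-1}$.
\end{theorem}

\begin{theorem}[\cite{SSS}]\label{thm:sss}
For every star forest $H$ there is $b$ such that every $H$-free graph $G$ satisfies $\chi(G)\le\omega(G)^b$.
\end{theorem}

The \emph{traces} of a set system on a set $B$ are the intersections of its members with $B$. The set $B$ is \emph{shattered} if all its subsets are traces, and the \emph{VC-dimension} is the largest size of a shattered set. By the Sauer--Shelah lemma~\cite{Sauer}, a system of VC-dimension at most $D$ has at most $(|B|+1)^D$ traces on $B$.

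\begin{theorem}[\cite{HW}]\label{thm:net}
Consider a set system of VC-dimension at most $D\ge1$ on a finite nonempty set $U$, and let $0<\varepsilon\le1$. Then some set of $\Oh(\frac D\varepsilon\log\frac{2D}\varepsilon)$ elements of $U$ meets every member of size at least $\varepsilon|U|$.
\end{theorem}

\section{Witness sets}\label{sec:witness}

\begin{definition}
Let $A$ and $I$ be disjoint independent sets such that $I$ dominates $A$. A \emph{witness set} for $A$ in $I$ is a subset of $I$ that dominates $A$.
\end{definition}

If $T$ is an inclusion-minimal witness set, then every $t\in T$ has a \emph{private neighbor}: a vertex of $A$ whose only neighbor in $T$ is $t$. We first show how to force witness sets to be large.

\begin{lemma}\label{lem:net}
There is an absolute constant $a$ with the following property. Let $F$ be a forest on $q\ge2$ vertices, let $G$ be a $K$-colorable graph with no induced $1$-subdivision of $F$, and let $r\ge1$. Then there is a set $S$ of at most $(Kqr)^a$ vertices such that, for every maximum independent set $I$ disjoint from $S$, some independent set $A\subseteq S$ is dominated by $I$ and has no witness set of size at most $r$ in $I$.
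\end{lemma}
\begin{proof}
Fix a proper $K$-coloring and a nonempty color class $V_c$. We claim that the system $\{N(v)\cap V_c: v\in V(G)\}$ has VC-dimension at most $D=2Kq$. Suppose that it shatters a set $B\subseteq V_c$ of size $x>D$. For each pair of vertices of $B$, choose a vertex whose neighborhood in $B$ is exactly that pair. At least $x(x-1)/(2K)\ge qx$ of the chosen vertices have the same color. Their pairs form a graph on $B$ that has a subgraph of minimum degree at least $q$, and hence a subgraph isomorphic to $F$. The vertices of this copy, with the vertices chosen for its edges, induce the $1$-subdivision of $F$ in $G$. This is a contradiction.

Now consider the sets $V_c\setminus\bigcup_{v\in T}N(v)$, where $T\subseteq V(G)$ and $|T|\le r$. They have at most $(x+2)^{Dr}$ traces on any set of size $x$, so their VC-dimension is $\Oh((Dr)^2)$. By Theorem~\ref{thm:net}, there is $S_c\subseteq V_c$ of size $(Kqr)^{\Oh(1)}$ that meets all those of size at least $|V_c|/K$. Put $S=\bigcup_cS_c$.

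Let $I$ be a maximum independent set disjoint from $S$. Since $|I|\ge|V(G)|/K$, some nonempty class satisfies $|I\cap V_c|\ge|V_c|/K$. Take $A=S_c$, which is dominated by $I$ because $I$ is maximal. If $T\subseteq I$ and $|T|\le r$, then $V_c\setminus N(T)$ contains $I\cap V_c$, so it meets $A$. Thus $T$ does not dominate $A$.
\end{proof}

In $P_6$-free graphs, half of the private neighbors can be chosen to have disjoint neighborhoods in the whole of $I$.

\begin{lemma}\label{lem:private}
Let $A$ and $I$ be disjoint independent sets in a $P_6$-free graph. Suppose that $I$ dominates $A$, and that $A$ has no witness set of size at most $2m$ in $I$. Then there are $m+1$ vertices of $A$ no two of which have a common neighbor in $I$.
\end{lemma}
\begin{proof}
Call $t\in I$ \emph{maximal} if $N(t)\cap A$ is not a proper subset of $N(t')\cap A$ for any $t'\in I$. The maximal vertices dominate $A$, so there is an inclusion-minimal witness set $\{t_1,\dots,t_p\}$ consisting of maximal vertices. We have $p\ge2m+1$. Let $s_i$ be a private neighbor of $t_i$. It suffices to show that each $s_i$ shares a neighbor in $I$ with at most one other $s_j$.

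Suppose not. After renumbering, some $y\in I$ is adjacent to $s_1,s_2$ and some $y'\in I$ is adjacent to $s_2,s_3$. One of $y,y'$ is adjacent to all of $s_1,s_2,s_3$, since otherwise $t_1-s_1-y-s_2-y'-s_3$ is an induced $P_6$. Call this vertex $z$. As $t_1$ is maximal and $s_2\in N(z)\setminus N(t_1)$, some $u\in A$ is adjacent to $t_1$ and not to $z$. If $u$ is not adjacent to $t_3$, then $u-t_1-s_1-z-s_3-t_3$ is an induced $P_6$. Otherwise $t_3-u-t_1-s_1-z-s_2$ is an induced $P_6$.
\end{proof}

\section{Branching}\label{sec:branching}

The following lemma is a single step of our recursion.

\begin{lemma}\label{lem:branching}
For every $K$ there is a positive integer $L=2^{\Oh(K)}$ with the following property. Every connected $K$-colorable $P_6$-free graph $G$ has a set $S$ of at most $L$ vertices and a family $\Yy$ of at most $L$ minimal cutsets such that each maximum independent set meets $S$ or is disjoint from some member of $\Yy$.
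\end{lemma}
\begin{proof}
Fix a proper $K$-coloring. Let $S$ be given by Lemma~\ref{lem:net} for $F=P_4$ and $r=2^{K+1}$. A \emph{guess} is a triple $(s,t,\Gamma)$, where $s,t\in S$ are distinct and nonadjacent, and $\Gamma$ is a set of colors. For such a guess, define
\[
E=\{t\}\cup\{v\in N(t)\setminus N(s):\text{ the color of $v$ belongs to }\Gamma\}.
\]
Then $s\notin N[E]$. Let $D$ be the component of $G-N[E]$ that contains $s$. The set $N(D)$ separates $s$ from $t$, so it contains a minimal cutset, which we add to $\Yy$. There are at most $|S|^22^K=2^{\Oh(K)}$ guesses.

Let $I$ be a maximum independent set disjoint from $S$. By Lemmas~\ref{lem:net} and~\ref{lem:private}, there are $2^K+1$ pairwise nonadjacent vertices in $S$ with pairwise disjoint neighborhoods in $I$. For two of them, say $s$ and $t$, the sets $I\cap N(s)$ and $I\cap N(t)$ use the same set $\Gamma$ of colors. Consider the sets $E$ and $D$ of the guess $(s,t,\Gamma)$, and note that $I\cap N(t)\subseteq E$.

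\begin{claim}\label{cl:inside}
We have $I\cap N(s)\subseteq D$.
\end{claim}
\begin{clproof}
Let $y\in I\cap N(s)$. Then $y\notin E$, and $y$ is not adjacent to $t$. Suppose that $y$ has a neighbor $e\in E\setminus\{t\}$. Choose $p\in I\cap N(s)$ and $q\in I\cap N(t)$ of the same color as $e$. This color differs from that of $y$, and $e\notin I$. Hence $p-s-y-e-t-q$ is an induced $P_6$, a contradiction. So $y\notin N[E]$, and therefore $y\in D$.
\end{clproof}

\begin{claim}\label{cl:avoid}
We have $I\cap N(D)=\emptyset$.
\end{claim}
\begin{clproof}
Suppose that $y\in I\cap N(D)$. Then $y\in N[E]$, and $y\notin E$ because $E$ is anti-complete to $D$. In particular $y$ is not adjacent to $t$, so it has a neighbor $e\in E\setminus\{t\}$. Choose $q\in I\cap N(t)$ of the same color as $e$. By Claim~\ref{cl:inside}, $y$ is not adjacent to $s$. Thus $y$ is mixed on $D$, and there is an induced path $y-a-b$ with $a,b\in D$. Now $q-t-e-y-a-b$ is an induced $P_6$, a contradiction.
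\end{clproof}

By Claim~\ref{cl:avoid}, $I$ is disjoint from the cutset chosen for $(s,t,\Gamma)$.
\end{proof}

\section{Splits in $P_6$-free graphs}\label{sec:splits}

In this section and the next, fix $k\ge2$ and let $\Gg$ be the class of connected $P_6$-free graphs of clique number at most $k$. A graph or a vertex set is \emph{big} if it contains a clique of size $k$, and \emph{small} otherwise. If a cutset leaves a small component, then the maximum independent sets that avoid it can be handled by induction on $k$. We now study the remaining cutsets.

\begin{definition}
A \emph{split} of $G\in\Gg$ is a minimal cutset $Y$ such that all components of $G-Y$ are big.
\end{definition}

Part (a) of the next lemma is a standard argument on mixed vertices in $P_6$-free graphs; compare the construction of monitors in~\cite{CKPRS}.

\begin{lemma}\label{lem:split}
Let $Y$ be a split of $G\in\Gg$, let $y\in Y$, and let $D$ be a component of $G-Y$.
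\begin{enumerate}[label=(\alph*),nosep]
\item Every component of $D\setminus N(y)$ is a small connected module of $D$.
\item No small module of $G$ meets both $Y$ and $V(G)\setminus Y$. Hence a small connected module of $G$ that meets $D$ is contained in $D$.
\item Let $C\subseteq D$ be connected, let $Y'$ be a split of $C$, and let $z\in Y'$ be nonadjacent to $y$. Then every neighbor of $z$ in $C\setminus Y'$ is adjacent to $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $D'\ne D$ be another component of $G-Y$. The vertex $y$ has a neighbor in $D'$, and it is not complete to $D'$ because $D'$ is big. So there is an induced path $y-a'-b'$ with $a',b'\in D'$. Let $M$ be a component of $D\setminus N(y)$, and suppose that $u\in D\setminus M$ is mixed on $M$. Then $u$ is adjacent to $y$, and there is an induced path $u-a-b$ with $a,b\in M$. This gives the induced path $b'-a'-y-u-a-b$, a contradiction. Thus $M$ is a module of $D$. Since $y$ has a neighbor in $D$, we have $M\ne D$, so $M$ is small.

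(b) Suppose that a small module $M$ contains $z\in Y$ and $s\notin Y$. Let $D'$ be a component of $G-Y$ that does not contain $s$. As $D'$ is big, $D'\not\subseteq M$. As $D'\cup\{z\}$ is connected, some vertex of $D'\setminus M$ has a neighbor in $M$. This vertex is not adjacent to $s$, so it is mixed on $M$, a contradiction.

(c) Suppose that $u\in C\setminus Y'$ is adjacent to $z$ and not to $y$. Then $u$ and $z$ lie in the same component $M$ of $D\setminus N(y)$. By (a), $M\cap C$ is a small module of $C$. This contradicts (b), applied to $C$ and $Y'$.
\end{proof}

Next we define the second progress measure. For $G\in\Gg$ and $s\in V(G)$, let $m_G(s)$ be the number of small connected modules of $G$ that contain $s$. Put
\[
\Psi(G)=\sum_{s\in V(G)}\bigl(2^k-m_G(s)\bigr)\qquad\text{and}\qquad\rho(G)=\frac{\Psi(G)}{\alpha(G)}.
\]
By Lemma~\ref{lem:fewmodules}, each summand lies between $1$ and $2^k$. Therefore $0<\rho(G)\le2^k\chi(G)$.

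\begin{definition}
Let $Y$ be a split of $G\in\Gg$. Its \emph{residue} $X(G,Y)$ is the union of $Y$ and all sets that are small connected modules of a component of $G-Y$ but are not modules of $G$.
\end{definition}

\begin{lemma}\label{lem:potential}
For every split $Y$ of $G\in\Gg$ we have $\Psi(G)\ge|X(G,Y)|+\sum_D\Psi(D)$, where $D$ ranges over the components of $G-Y$.
\end{lemma}
\begin{proof}
Each vertex of $Y$ contributes at least $1$ to $\Psi(G)$. Let $s$ lie in a component $D$. By Lemma~\ref{lem:split}(b), every module counted by $m_G(s)$ is also counted by $m_D(s)$. So $m_G(s)\le m_D(s)$, and the inequality is strict when $s\in X(G,Y)$.
\end{proof}

A graph may have several splits, as the six-cycle shows for $k=2$. The next lemma deals with this situation when the residues have few vertices.

\begin{lemma}\label{lem:two}
Suppose that $G\in\Gg$ has distinct splits $Y$ and $Y'$, each with a residue of size less than $\alpha(G)/4$. Then there is a nonempty small set $W$ such that $N(W)$ is disjoint from all maximum independent sets of $G$.
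\end{lemma}
\begin{proof}
Put $X=X(G,Y)\cup X(G,Y')$. Let $\Ww$ be the family of components of $G-(Y\cup Y')$ that are not contained in $X$. We first show that every $W\in\Ww$ is a small module of $G$.

By minimality there is $y\in Y\setminus Y'$. Let $D'$ be a component of $G-Y'$ that does not contain $y$. It is connected, big, and anti-complete to $y$, so by Lemma~\ref{lem:split}(a) it meets $Y$. Thus $Y$ meets at least two components of $G-Y'$. Since $W$ lies in one component of $G-Y'$, some vertex of $Y$ is anti-complete to $W$. By Lemma~\ref{lem:split}(a), $W$ is contained in a small connected module $M$ of a component of $G-Y$. Symmetrically, $W$ is contained in a small connected module $M'$ of a component of $G-Y'$. As $W\not\subseteq X$, both $M$ and $M'$ are modules of $G$. The module $M\cap M'$ contains $W$ and avoids $Y\cup Y'$, so $W$ is one of its components. Hence $W$ is a small module of $G$.

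Enumerate the maximum independent sets of $G$ as $I_1,I_2,\dots$, and suppose that the conclusion fails. Assign each $W\in\Ww$ to the least $j$ with $I_j\cap N(W)\ne\emptyset$. Then $I_j$ contains a vertex complete to $W$, so $I_j\cap W=\emptyset$. Choose a maximum independent set in each $W$ assigned to $j$, and let $A_j$ be their union. The set $A_j$ is independent and disjoint from $I_j$. Its neighbors in $I_j$ belong to $Y\cup Y'\subseteq X$, and by the choice of $j$ they belong to no $I_i$ with $i<j$. By Lemma~\ref{lem:basic}(a),
\[
\sum_{W\in\Ww}\alpha(W)=\sum_j|A_j|\le\sum_j\Bigl|(I_j\cap X)\setminus\bigcup_{i<j}I_i\Bigr|\le|X|.
\]
Every vertex outside $X$ lies in a member of $\Ww$. So $\alpha(G)\le2|X|<\alpha(G)$, a contradiction.
\end{proof}

\section{Exhaustive branching}\label{sec:main}

We now prove~\ref{r:p6}. Put $K=4^{k-1}$, so that all graphs in $\Gg$ are $K$-colorable by Theorem~\ref{thm:ghm}. Let $L$ be given by Lemma~\ref{lem:branching}, and put $\varepsilon=1/(2K+5)$. In the next two lemmas we assume that $\lambda\ge0$ and $h\ge1$ satisfy the following hypothesis.
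\begin{quote}
$(\star)$\quad We have $\eta(G)\le h$ whenever $G$ is a small $P_6$-free graph, and whenever $G\in\Gg$ and $\rho(G)\le\lambda$.
\end{quote}
Our aim is to increase $\lambda$ by $\varepsilon$. Call $G\in\Gg$ \emph{hard} if it is big and $\rho(G)>\lambda$. A split $Y$ of $G$ is \emph{tight} if $\alpha(G-Y)=\alpha(G)$ and all components of $G-Y$ are hard.

\begin{lemma}\label{lem:level}
Assume $(\star)$, and let $G\in\Gg$ satisfy $\rho(G)\le\lambda+1/4$ and $\eta(G)>2Lh$. Then $G$ has a tight split $Y$ and a set $Z$ of at most $2Lh$ vertices such that every maximum independent set that meets $Y$ also meets $Z$.
\end{lemma}
\begin{proof}
Take $S$ and $\Yy$ from Lemma~\ref{lem:branching}, and discard every $Y\in\Yy$ with $\alpha(G-Y)<\alpha(G)$. If a remaining $Y$ is not a tight split, then some component of $G-Y$ is not hard, and we choose a hitting set of size at most $h$ for that component. Let $Z$ be the union of $S$ and the chosen sets, so $|Z|\le L+Lh\le2Lh$. By Lemma~\ref{lem:basic}(b), every maximum independent set that misses $Z$ is disjoint from some tight split. Since $\eta(G)>2Lh$, a tight split exists. It remains to show that it is unique.

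By Lemma~\ref{lem:potential}, every tight split $Y$ satisfies
\[
|X(G,Y)|<\Psi(G)-\lambda\,\alpha(G-Y)=(\rho(G)-\lambda)\,\alpha(G)\le\alpha(G)/4.
\]
If there were two of them, Lemmas~\ref{lem:two} and~\ref{lem:basic}(b) would give $\eta(G)\le\eta(W)\le h$ for a small set $W$, a contradiction.
\end{proof}

Repeating Lemma~\ref{lem:level} costs $2Lh$ vertices per level, and the number of levels is not bounded. The next lemma finds a branch on which only $K$ levels have to be paid for.

\begin{lemma}\label{lem:step}
Assume $(\star)$. Then every $G\in\Gg$ with $\rho(G)\le\lambda+\varepsilon$ satisfies $\eta(G)\le6KLh$.
\end{lemma}
\begin{proof}
We may assume that $G$ is hard. Fix a proper $K$-coloring of $G$. All neighborhoods in this proof are taken in $G$.

We build a rooted tree whose nodes are hard subsets of $V(G)$, starting with the root $V(G)$. A node $C$ is a leaf if $\rho(C)>\lambda+1/4$ or $\eta(C)\le2Lh$. Otherwise, Lemma~\ref{lem:level} applied to $C$ gives a tight split $Y_C$ and a set $Z_C$, and the children of $C$ are the components of $C\setminus Y_C$. Put
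\[
Y=\bigcup_CY_C\qquad\text{and}\qquad X=\bigcup_CX(C,Y_C),
\]
where $C$ ranges over the internal nodes. Thus $Y\subseteq X$.

Any two nodes are nested or disjoint. The leaves are pairwise anti-complete and partition $V(G)\setminus Y$. For each node $C$, the set $N(C)$ is covered by the sets $Y_B$ of the proper ancestors $B$ of $C$. Since the splits are tight,
\begin{equation}\label{eq:alpha}
\alpha(C)=\sum_{\text{leaves }P\subseteq C}\alpha(P).
\end{equation}
Summing Lemma~\ref{lem:potential} over the internal nodes gives $\Psi(G)\ge|X|+\sum_P\Psi(P)$, with $P$ ranging over the leaves. Subtracting $\lambda\alpha(G)$ and using~\eqref{eq:alpha}, we obtain
\begin{equation}\label{eq:budget}
\varepsilon\,\alpha(G)\ \ge\ |X|+\sum_{P}(\rho(P)-\lambda)\,\alpha(P).
\end{equation}
All terms on the right are nonnegative, because leaves are hard.

Let $c$ be a color. A \emph{$c$-pair} is a pair $(C,J)$, where $C$ is an internal node, $J$ is a maximum independent set of $C$, and $J\cap Y_C$ contains a vertex of color $c$. A node that appears in a $c$-pair is a \emph{$c$-node}. If a leaf $P$ has a $c$-node among its ancestors, let $C(P,c)$ be the lowest one. A $c$-pair $(C,J)$ \emph{controls} $P$ if $C(P,c)$ exists and $C$ is a proper ancestor of it. Finally, $P$ is \emph{$c$-safe} if there is a nonempty small set $M\subseteq P$ such that $J\cap N(M)=\emptyset$ for all $c$-pairs $(C,J)$ that control $P$. A leaf controlled by no $c$-pair is $c$-safe, as $M$ may be a single vertex.

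\begin{claim}\label{cl:safe}
Let $\Pp$ be the set of leaves that are not $c$-safe. Then $\sum_{P\in\Pp}\alpha(P)\le2|X|$.
\end{claim}
\begin{clproof}
For $P\in\Pp$, fix a vertex $z_P\in Y_{C(P,c)}$ of color $c$. If a $c$-pair $(C,J)$ controls $P$, then $J$ contains a vertex $y\in Y_C$ of color $c$, and $y$ is not adjacent to $z_P$. By Lemma~\ref{lem:split}(c), $y$ is adjacent to all vertices of $P\cap N(z_P)$. Hence
\begin{equation}\label{eq:conform}
J\cap P\cap N(z_P)=\emptyset\qquad\text{for every $c$-pair $(C,J)$ that controls $P$.}
\end{equation}
Let $U_P$ be a largest independent subset of $P\setminus(N(z_P)\cup X)$. We shall prove that
\begin{equation}\label{eq:goal}
\sum_{P\in\Pp}\bigl(\alpha(P)-|U_P|\bigr)\le|X|\qquad\text{and}\qquad\sum_{P\in\Pp}|U_P|\le|X|.
\end{equation}

For the first inequality, consider an inclusion-maximal $c$-node $C$ and fix a $c$-pair $(C,J)$. By~\eqref{eq:alpha} and $Y\subseteq X$,
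\[
\sum_{\text{leaves }P\subseteq C}\bigl(\alpha(P)-|(J\cap P)\setminus X|\bigr)=|J\cap X|\le|C\cap X|,
\]
and all summands are nonnegative. Each $P\in\Pp$ contained in $C$ is controlled by some $c$-pair, and therefore by $(C,J)$. So~\eqref{eq:conform} gives $|U_P|\ge|(J\cap P)\setminus X|$. The maximal $c$-nodes are disjoint and contain all members of $\Pp$. Summing over them proves the first inequality.

For the second inequality, let $P\in\Pp$ and $s\in U_P$. Let $D$ be the child of $C(P,c)$ that contains $P$, and let $M_s$ be the component of $D\setminus N(z_P)$ that contains $s$. By Lemma~\ref{lem:split}(a), $M_s$ is a small connected module of $D$. Applying Lemma~\ref{lem:split}(b) at each node from $D$ down to $P$, we get $M_s\subseteq P$. Since $s\notin X$, applying the definition of the residue at each node from $C(P,c)$ up to the root shows that $M_s$ is a module of $G$. Moreover, $N(M_s)\subseteq Y\cup(P\cap N(z_P))$. So by~\eqref{eq:conform},
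\begin{equation}\label{eq:inY}
J\cap N(M_s)\subseteq Y\qquad\text{for every $c$-pair $(C,J)$ that controls $P$.}
\end{equation}

Enumerate the $c$-pairs as $(C_1,J_1),(C_2,J_2),\dots$ so that the depths of the nodes $C_j$ are nondecreasing. Assign $s\in U_P$ to the least $j$ such that $(C_j,J_j)$ controls $P$ and $J_j$ meets $N(M_s)$. Such an index exists because $P$ is not $c$-safe. Let $A_j$ be the set of all vertices assigned to $j$; it is an independent subset of $C_j$.

Let $s\in A_j\cap U_P$. Some vertex of $J_j$ is complete to $M_s$, so $J_j\cap M_s=\emptyset$. In particular $s\notin J_j$. Every neighbor $v$ of $s$ in $J_j$ lies in $N(M_s)$, and hence in $Y$ by~\eqref{eq:inY}. Suppose that $v\in J_i$ for some $i<j$. Then $C_i$ meets $C_j$ and is no deeper, so $C_i\supseteq C_j$. Thus $(C_i,J_i)$ controls $P$ and $J_i$ meets $N(M_s)$, contrary to the choice of $j$. Lemma~\ref{lem:basic}(a), applied in $C_j$, now yields
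\[
|A_j|\le\Bigl|(J_j\cap Y)\setminus\bigcup_{i<j}J_i\Bigr|.
\]
Summing over $j$ gives the second inequality in~\eqref{eq:goal}.
\end{clproof}

By~\eqref{eq:budget}, we have $|X|\le\varepsilon\alpha(G)$, and the independence numbers of the leaves with $\rho(P)>\lambda+1/4$ sum to at most $4\varepsilon\alpha(G)$. Since $(2K+4)\varepsilon<1$, Claim~\ref{cl:safe} and~\eqref{eq:alpha} give a leaf $P$ that is $c$-safe for every color $c$ and satisfies $\rho(P)\le\lambda+1/4$. By the definition of a leaf, $\eta(P)\le2Lh$. Let $M^c\subseteq P$ be a small set showing that $P$ is $c$-safe. Define $Z$ to be the union of:
\begin{itemize}[nosep]
\item a smallest hitting set of $P$;
\item the sets $Z_{C(P,c)}$, for all colors $c$ such that $C(P,c)$ exists; and
\item a smallest hitting set of $M^c$, for every color $c$.
\end{itemize}
Then $|Z|\le2Lh+K(2Lh+h)\le6KLh$.

We check that $Z$ meets every maximum independent set $I$ of $G$, using Lemma~\ref{lem:basic}(b) throughout. If $I$ avoids $Y_C$ for all proper ancestors $C$ of $P$, then $I\cap N(P)=\emptyset$, and $I$ meets the hitting set of $P$. Otherwise, let $C$ be the highest proper ancestor of $P$ with $I\cap Y_C\ne\emptyset$. Then $I\cap N(C)=\emptyset$, so $J=I\cap C$ is a maximum independent set of $C$, and $(C,J)$ is a $c$-pair for some color $c$. If $C=C(P,c)$, then $J$ meets $Z_C$. If not, then $(C,J)$ controls $P$, so $J\cap N(M^c)=\emptyset$ and $J$ meets the hitting set of $M^c$.
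\end{proof}

\begin{theorem}\label{thm:p6}
Every $P_6$-free graph $G$ satisfies $\eta(G)\le2^{2^{\Oh(\omega(G))}}$.
\end{theorem}
\begin{proof}
Let $f(k)$ be the supremum of $\eta$ over $P_6$-free graphs of clique number at most $k$. Clearly $f(1)=1$. For $k\ge2$, suppose that $f(k-1)$ is finite. Then $(\star)$ holds with $\lambda=0$ and $h=f(k-1)$. By Lemma~\ref{lem:step}, if $(\star)$ holds for $(\lambda,h)$, then it holds for $(\lambda+\varepsilon,6KLh)$. Every graph in $\Gg$ has $\rho\le2^kK$, and a hitting set of any one component is a hitting set of the whole graph. Therefore
\[
f(k)\le f(k-1)\cdot(6KL)^{2^kK(2K+5)}.
\]
Since $K=4^{k-1}$ and $L=2^{\Oh(K)}$, it follows that $\log f(k)\le2^{\Oh(k)}$.
\end{proof}

\section{Excluding a star forest}\label{sec:stars}

For result~\ref{r:stars}, one round of guessing is enough.

\begin{theorem}
For every star forest $H$ there is $b$ such that every $H$-free graph $G$ satisfies $\eta(G)\le\omega(G)^b$.
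\end{theorem}
\begin{proof}
By enlarging $H$, we may assume that it consists of $d$ stars with $d$ leaves each, where $d\ge1$. We may also assume that $\omega(G)\ge2$. Let $K=\chi(G)$, and let $V_1,\dots,V_K$ be the classes of a proper coloring. The graph $H$ is an induced subgraph of its own $1$-subdivision. So Lemma~\ref{lem:net} applies with $F=H$ and $r=dK$, and gives a set $S$ of size polynomial in $K$.

For an independent set $B\subseteq S$ of size $d$, a vertex $s\in B$, and a color $c$, put
\[
W(B,s,c)=\{v\in V_c: N(v)\cap B=\{s\}\}.
\]
For fixed $B$ and $c$, one of these $d$ sets has fewer than $d$ vertices, since otherwise $G$ contains an induced $H$ whose stars have their centers in $B$. Let $Z$ be the union of $S$ and all sets $W(B,s,c)$ with fewer than $d$ vertices. Then $|Z|\le|S|+d^2K|S|^d$, which is polynomial in $\omega(G)$ by Theorem~\ref{thm:sss}.

Let $I$ be a maximum independent set disjoint from $S$, and let $A\subseteq S$ be given by Lemma~\ref{lem:net}. An inclusion-minimal witness set for $A$ in $I$ has more than $dK$ vertices, so $d$ of them share a color $c$. Let $B$ consist of one private neighbor of each. Then $I$ meets $W(B,s,c)$ for every $s\in B$, and hence it meets $Z$.
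\end{proof}

\section{Excluding a double star}\label{sec:double}

For $d\ge1$, the \emph{double star} $H_d$ has two adjacent centers with $d$ leaves attached to each. Every tree of diameter three is an induced subgraph of some $H_d$, so the next theorem gives~\ref{r:double}.

\begin{theorem}
For every $d\ge1$, the class of $H_d$-free graphs is $\eta$-bounded.
\end{theorem}
\begin{proof}
Let $G$ be $H_d$-free with $\omega(G)\le k$, and put $m=k^2d^2+d+1$. By Ramsey's theorem there is $R=R(k,d)$ such that any $R$ vertices of $G$ include $m$ independent ones. Define sets $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_{k^2+1}$ as follows. Partition $V(G)\setminus S_i$ into classes according to the neighborhood in $S_i$. To obtain $S_{i+1}$, add to $S_i$ exactly $R$ vertices of each class, or the whole class if it is smaller. The size of $S_{k^2+1}$ is bounded in terms of $k$ and $d$.

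Suppose that a maximum independent set $I$ is disjoint from $S_{k^2+1}$. Then for all $y\in I$ and $i\le k^2$, there are $m$ independent vertices in $S_{i+1}\setminus S_i$ that have the same neighbors in $S_i$ as $y$. We call them \emph{copies of $y$ over $S_i$}.

We shall construct a clique $b_1,\dots,b_k$ and independent sets $A_1,\dots,A_k$ of size $d$, with $b_j$ complete to $A_j$. After $j$ steps, let $I_j=I\setminus N(A_1\cup\dots\cup A_j)$. Let $Z_j$ be the set of vertices that are complete to $\{b_1,\dots,b_j\}$ and anti-complete to $A_1\cup\dots\cup A_j$. We maintain the following conditions:
\begin{itemize}[nosep]
\item $|I\setminus I_j|\le jkd^2$;
\item $Z_j$ contains an independent set $W_j$ with $|W_j|>k^2d^2$; and
\item $S_{jk+1}$ contains $b_1,\dots,b_j$, the sets $A_1,\dots,A_j$, and $W_j$.
\end{itemize}
For $j=0$, let $W_0$ consist of the copies over $S_0$ of any vertex of $I$. Reaching $j=k$ is a contradiction, because a vertex of $Z_k$ extends $\{b_1,\dots,b_k\}$ to a larger clique. So assume that $j<k$ steps have been made. Call a vertex \emph{heavy} if it has at least $kd$ neighbors in $I_j$.

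\begin{claim}\label{cl:closed}
If $v\in Z_j\cap S_{k^2}$, then every neighbor $y\in I_j$ of $v$ belongs to $Z_j$.
\end{claim}
\begin{clproof}
Otherwise $y$ is nonadjacent to some $b_\ell$ with $\ell\le j$. Then the centers $v$ and $b_\ell$, together with $d$ copies of $y$ over $S_{k^2}$ and the set $A_\ell$, induce $H_d$.
\end{clproof}

\begin{claim}\label{cl:heavy}
The vertices of any nonempty clique $Q$ of heavy vertices have a common neighbor in $I_j$.
\end{claim}
\begin{clproof}
Choose $u\in Q$ with the fewest neighbors in $I_j$, and let $v\in Q\setminus\{u\}$. If $d$ vertices of $I_j$ were adjacent to $u$ and not to $v$, then the same would hold with $u$ and $v$ exchanged, giving an induced $H_d$. So at most $(k-1)(d-1)<kd$ neighbors of $u$ in $I_j$ fail to be complete to $Q$.
\end{clproof}

Since $|W_j|>|I\setminus I_j|$, Lemma~\ref{lem:basic}(a) gives $v_0\in W_j$ with a neighbor $y_0\in I_j$. We proceed in rounds $p=0,1,\dots$ At the start of round $p$ we have vertices $v_0,\dots,v_p\in Z_j\cap S_{jk+1+p}$, where $v_1,\dots,v_p$ form a clique of heavy vertices. We also have $y_p\in I_j$, which for $p\ge1$ is complete to this clique. In particular $p\le k-1$, so $jk+1+p\le k^2$, and $y_p\in Z_j$ by Claim~\ref{cl:closed}.

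Let $W$ consist of the $m$ copies of $y_p$ over $S_{jk+1+p}$. Then $W\subseteq Z_j$. If $W$ contains a heavy vertex, call it $v_{p+1}$, obtain $y_{p+1}$ from Claim~\ref{cl:heavy}, and start the next round. As $p\le k-1$ in every round, eventually $W$ contains no heavy vertex. At that point put $b_{j+1}=v_p$, let $A_{j+1}$ consist of $d$ vertices of $W$, and put $W_{j+1}=W\setminus A_{j+1}$. The vertices of $A_{j+1}$ have fewer than $kd^2$ neighbors in $I_j$ altogether, so the three conditions hold for $j+1$.
\end{proof}

\section{Open problems}\label{sec:open}

Lemma~\ref{lem:split}(a) uses $P_6$-freeness in an essential way, so our argument does not extend directly to the next path.

\begin{question}
Are $P_7$-free graphs $\eta$-bounded?
\end{question}

We have not tried to optimize Theorem~\ref{thm:p6}. Huang, Zhou, and Zhou~\cite{HZZ} proved a quasi-polynomial $\chi$-bound for $P_6$-free graphs. Our recursion, however, loses a constant factor or more with each increase of $\lambda$, so using their bound does not give a comparable one for $\eta$.

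\begin{question}
Is $\eta(G)$ bounded by a polynomial in $\chi(G)$ for $P_6$-free graphs $G$?
\end{question}

Finally, every star forest and every double star is an induced subgraph of a tree of radius two. Excluding such a tree gives a $\chi$-bounded class, by a theorem of Kierstead and Penrice~\cite{KP}.

\begin{question}
Are $H$-free graphs $\eta$-bounded for every tree $H$ of radius two?
\end{question}

\end{document}
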